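\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sharp HLS inequality by induction]{A short, inductive proof of the \\ sharp Hardy-Littlewood-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the sharp Hardy-Littlewood-Sobolev inequality with exponent $\lambda$, together with all its optimizers, from the one with exponent $\lambda-2$ and H\"older's inequality. The induction starts from the binomial series and covers all $0<\lambda<N$. It needs no rearrangements, no spherical harmonics and no existence theorem for optimizers.
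\end{abstract}

\maketitle

\section{Introduction}

In \cite{FL3} Frank and Lieb used their method for the Heisenberg group \cite{FL2} to derive the sharp Hardy-Littlewood-Sobolev (HLS) inequality from a second variation. The variation itself is brief, but it rests on two substantial results: the existence of an optimizer, and an inequality between two quadratic forms, which is proved by computing all their eigenvalues. The purpose of this note is to show that neither is needed.

The inequality in question reads
\begin{equation}\label{eq:hls}
\boxed{\ \Big| \iint_{\R^N\times\R^N} \frac{\overline{f(x)}\, g(y)}{|x-y|^\lambda}\,dx\,dy \Big|
\leq \pi^{\frac\lambda2}\, \frac{\Gamma(\frac{N-\lambda}2)}{\Gamma(N-\frac\lambda2)}
\left(\frac{\Gamma(N)}{\Gamma(\frac N2)}\right)^{1-\frac\lambda N} \|f\|_p\,\|g\|_p \ }
\end{equation}
with $0<\lambda<N$ and $p=2N/(2N-\lambda)$. Its optimizers are built from the function
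\begin{equation}\label{eq:opt}
H(x)=(1+|x|^2)^{-N/p}=(1+|x|^2)^{-(2N-\lambda)/2}\,.
\end{equation}

Let us review what the earlier proofs require. With some finite constant, \eqref{eq:hls} goes back to Hardy and Littlewood \cite{HL} and Sobolev \cite{So}. The sharp constant and the optimizers are due to Lieb \cite{Lie}. His proof, like the proof by competing symmetries of Carlen and Loss \cite{CL}, combines conformal invariance with the strict form of Riesz's rearrangement inequality. Reflection positivity \cite{FL1} can replace rearrangement when $\lambda\geq N-2$, and fast diffusion \cite{CCL} when $\lambda=N-2$. Moving planes or spheres \cite{CLO,Li} identify the optimizers for all $\lambda$. To reach the sharp constant in this way one needs, as in \cite{FL3}, the existence theorem of \cite{Lie} or \cite{Lio}.

The Frank-Lieb argument has been simplified before. Hang and Wang \cite{HW} obtain the sharp constant from optimizers of subcritical problems, which exist by compactness, and a passage to the limit; they retain the eigenvalue computation. For Sobolev inequalities of integer order, Case \cite{Ca} classifies local minimizers by a commutator identity that expresses the second variation through the operator of the next lower order; see also Yan \cite{Ya}.

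From \cite{FL2,FL3} we take the idea of imposing Hersch's center of mass condition \cite{Her} and varying along the coordinate functions of the sphere. As is visible in \cite{FL3}, this bounds the energy of an optimizer with exponent $\lambda$ by its energy with exponent $\lambda-2$. We add two observations, which we have not seen in the earlier proofs. First, the latter energy can be estimated by \emph{the sharp HLS inequality for $\lambda-2$}, and the constants match exactly. This replaces the spectral analysis by an induction. Second, the variation can be written so that it preserves the norm exactly and has an error that is uniform in the function. It then applies to a maximizing sequence, whose convergence never has to be discussed.

The core of the proof is Proposition \ref{key} and the step that follows it. The auxiliary facts, including the non-sharp inequality, are classical, and we prove them as well.

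\section{Main result}

Throughout, $N\geq1$. We give a new proof of the following theorem of Lieb.

\begin{theorem}\label{main}
Let $0<\lambda<N$ and $p=2N/(2N-\lambda)$. All $f,g\in L^p(\R^N)$ satisfy \eqref{eq:hls}. Non-zero $f$ and $g$ give equality exactly when
$$
f(x)=c\,H\big((x-a)/b\big)\,,\qquad g(x)=c'\,H\big((x-a)/b\big)
$$
with $c,c'\in\C$, $a\in\R^N$ and $b>0$.
\end{theorem}

The induction takes place on the unit sphere $\Sph^N\subset\R^{N+1}$. We write $d\omega$ for its uniform \emph{probability} measure, so that by H\"older's inequality
\begin{equation}\label{eq:holder}
\|u\|_r\leq\|u\|_p \quad\text{for } 1\leq r<p\,,\quad\text{with equality only if $|u|$ is constant.}
\end{equation}
For every real $\lambda<N$, negative values included, we put
$$
I_\lambda[u,v]:=\iint_{\Sph^N\times\Sph^N}\frac{\overline{u(\omega)}\,v(\eta)}{|\omega-\eta|^\lambda}\,d\omega\,d\eta\,,
\qquad I_\lambda[u]:=I_\lambda[u,u]\,.
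$$
For fixed $\omega$, the variable $s=|\omega-\eta|^2/4$ has a density proportional to $(s(1-s))^{N/2-1}$ on $(0,1)$. Euler's beta integral therefore gives
\begin{equation}\label{eq:c}
c_\lambda:=\int_{\Sph^N}\frac{d\eta}{|\omega-\eta|^\lambda}
=2^{-\lambda}\,\frac{\Gamma(N)\,\Gamma((N-\lambda)/2)}{\Gamma(N/2)\,\Gamma(N-\lambda/2)}\,.
\end{equation}
The change of variables in Appendix \ref{sec:equiv} turns Theorem \ref{main} into

\begin{theorem}\label{mainsph}
Let $0<\lambda<N$ and $p=2N/(2N-\lambda)$. All $u,v\in L^p(\Sph^N)$ satisfy
\begin{equation}\label{eq:mainsph}
|I_\lambda[u,v]|\leq c_\lambda\,\|u\|_p\,\|v\|_p\,.
\end{equation}
Non-zero $u$ and $v$ give equality exactly when both are multiples of the same function $(1-\xi\cdot\omega)^{-N/p}$, where $\xi\in\R^{N+1}$ and $|\xi|<1$.
\end{theorem}

\section{The sharp inequality for $-2<\lambda\leq 0$}

We begin with the easy range of exponents from which the induction starts. The argument, which goes back to Schoenberg \cite{Sc}, also shows that $I_\lambda$ is positive semi-definite for $\lambda>0$.

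\begin{lemma}\label{sign}
Let $u\in L^1(\Sph^N)$ be real.
\begin{enumerate}
\item[(a)] If $-2<\lambda\leq0$, then $I_\lambda[u]\leq c_\lambda\|u\|_1^2$.
\item[(b)] If $0<\lambda<N$ and $I_\lambda[|u|]<\infty$, then $I_\lambda[u]\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients in $(1-t)^{-\lambda/2}=\sum_{n\geq0}a_nt^n$ are $a_0=1$ and $a_n=\frac1{n!}\prod_{k=0}^{n-1}(k+\frac\lambda2)$. Since $(\omega\cdot\eta)^n=\omega^{\otimes n}\cdot\eta^{\otimes n}$, we have for $0<\tau<1$
$$
\iint\frac{u(\omega)\,u(\eta)}{(2-2\tau\,\omega\cdot\eta)^{\lambda/2}}\,d\omega\,d\eta
=2^{-\lambda/2}\sum_{n\geq0}a_n\tau^n\,\Big|\int\omega^{\otimes n}\,u(\omega)\,d\omega\Big|^2 .
$$
As $\tau\to1$, the left side tends to $I_\lambda[u]$ by dominated convergence, because $\frac12|\omega-\eta|^2\leq 2-2\tau\,\omega\cdot\eta\leq4$. In case (b) all $a_n$ are positive, and we are done. In case (a) we have $a_n\leq0$ for $n\geq1$. We apply the formula to $u-m$ with $m=\int u\,d\omega$, so that the term $n=0$ vanishes, and find $I_\lambda[u]-c_\lambda m^2=I_\lambda[u-m]\leq0$.
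\end{proof}

\section{The sharp HLS inequality on the sphere}

In Subsection \ref{sec:induction} we prove Theorem \ref{mainsph}, postponing two short computations to Subsections \ref{sec:finite} and \ref{sec:key}.

\subsection{The induction}\label{sec:induction}

\emph{Step 1.} Let $0<\lambda<N$ and
$$
M_\lambda:=\sup\big\{I_\lambda[u]:\ u\geq0\,,\ \|u\|_p=1\big\}\,.
$$
Clearly $M_\lambda\geq I_\lambda[1]=c_\lambda$. The non-sharp HLS inequality says that $M_\lambda<\infty$ (Subsection~\ref{sec:finite}).

We call $u$ \emph{centered} if $\int\omega\,|u(\omega)|^p\,d\omega=0$. Translations and dilations of $\R^N$ induce linear maps $T_\xi$, $|\xi|<1$, on $L^p(\Sph^N)$ that preserve the norm and the form $I_\lambda[\cdot,\cdot]$, and $T_\xi u$ is constant exactly when $u$ is a multiple of $(1-\xi\cdot\omega)^{-N/p}$ (Appendix \ref{sec:equiv}). For every $u$, some $T_\xi u$ is centered (Appendix \ref{sec:com}). Since these maps also preserve positivity, the supremum $M_\lambda$ may be taken over centered functions.

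\medskip
\emph{Step 2.} From \eqref{eq:c} and $\Gamma(z+1)=z\Gamma(z)$ we get
\begin{equation}\label{eq:kappa}
\frac{c_{\lambda-2}}{c_\lambda}=\frac{4(N-\lambda)}{2N-\lambda}=4-2p\,.
\end{equation}
The same number $4-2p$ comes out of the second variation.

\begin{proposition}\label{key}
There is a constant $C$, depending only on $N$ and $\lambda$, such that every centered $u\geq0$ with $\|u\|_p=1$ satisfies
\begin{equation}\label{eq:key}
I_\lambda[u]\leq\frac{I_{\lambda-2}[u]}{4-2p}+C\left(\frac{M_\lambda-I_\lambda[u]}{\epsilon^2}+\epsilon^2\right)
\qquad\text{for all } 0<\epsilon\leq\tfrac12\,.
\end{equation}
\end{proposition}

The proof is a Taylor expansion, carried out in Subsection \ref{sec:key}.

\medskip
\emph{Step 3.} We show by induction on $\lceil\lambda/2\rceil$, with $N$ fixed, that $M_\lambda=c_\lambda$ and that $u\equiv1$ is the only centered function attaining this supremum.

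There is an exponent $1\leq r<p$ such that
$$
I_{\lambda-2}[u]\leq c_{\lambda-2}\,\|u\|_r^2\qquad\text{for all } u\geq0\,.
$$
Indeed, for $\lambda\leq2$ this is Lemma \ref{sign}(a), with $r=1$, and for $\lambda>2$ it is the induction hypothesis, with $r=2N/(2N-\lambda+2)$. Inserting this in \eqref{eq:key} and using \eqref{eq:kappa}, we obtain for $u$ and $\epsilon$ as in the proposition
\begin{equation}\label{eq:final}
I_\lambda[u]\leq c_\lambda\,\|u\|_r^2+C\left(\frac{M_\lambda-I_\lambda[u]}{\epsilon^2}+\epsilon^2\right).
\end{equation}
Here $\|u\|_r\leq1$ by \eqref{eq:holder}. Letting $u$ run through a centered maximizing sequence, we find $M_\lambda\leq c_\lambda+C\epsilon^2$. Since $\epsilon$ is arbitrary, $M_\lambda=c_\lambda$.

If a centered $u$ attains the supremum, then $\epsilon\to0$ in \eqref{eq:final} gives $\|u\|_r\geq1=\|u\|_p$. Hence $u\equiv1$ by \eqref{eq:holder}, and the induction is complete.

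\medskip
\emph{Step 4.} It remains to pass to two complex functions. Let $\|u\|_p=\|v\|_p=1$. After applying the same $T_\xi$ to both, we may assume that $u$ is centered. By Lemma \ref{sign}(b) for $|u|-|v|$ and by Step 3,
$$
|I_\lambda[u,v]|\leq I_\lambda[|u|,|v|]\leq\tfrac12\big(I_\lambda[|u|]+I_\lambda[|v|]\big)\leq c_\lambda\,,
$$
which is \eqref{eq:mainsph}. Suppose that equality holds throughout. Then $I_\lambda[|u|]=c_\lambda$, so $|u|\equiv1$ by Step 3. Next, $c_\lambda=I_\lambda[1,|v|]=c_\lambda\|v\|_1$, so $|v|\equiv1$ by \eqref{eq:holder}. Finally, equality in the first inequality makes $\overline{u(\omega)}\,v(\eta)$ constant almost everywhere, so $u$ and $v$ are constant. Conversely, constants give equality. Undoing $T_\xi$, we arrive at exactly the pairs listed in Theorem \ref{mainsph}. \qed

\subsection{The non-sharp inequality}\label{sec:finite}

To see that $M_\lambda<\infty$ we may, by \eqref{eq:transfer}, work on $\R^N$. We split the integral as Hedberg does \cite{Hed}, with symmetry taking the place of the maximal function. Let $f\geq0$ and $\|f\|_p=1$. For any $\rho>0$,
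$$
\int_{\{y:\,f(y)\leq f(x)\}}\frac{f(y)}{|x-y|^\lambda}\,dy\leq C\big(f(x)\,\rho^{N-\lambda}+\rho^{-\lambda/2}\big)\,,
$$
where we used $f(y)\leq f(x)$ for $|x-y|\leq\rho$, and H\"older's inequality with exponents $p$ and $2N/\lambda$ for $|x-y|>\rho$. If $f(x)>0$, the choice $\rho=f(x)^{-p/N}$ makes the right side equal to $2Cf(x)^{p-1}$. By the symmetry between $x$ and $y$,
$$
\iint\frac{f(x)f(y)}{|x-y|^\lambda}\,dx\,dy\leq2\iint_{\{f(y)\leq f(x)\}}\frac{f(x)f(y)}{|x-y|^\lambda}\,dx\,dy\leq4C\int f^p\,dx=4C\,.
$$

\subsection{Proof of Proposition \ref{key}}\label{sec:key}

Since $u$ is centered, each of the $2(N+1)$ functions
$$
u_{j,\pm}(\omega):=(1\pm\epsilon\,\omega_j)^{1/p}\,u(\omega)\,,\qquad j=1,\ldots,N+1\,,
$$
has $L^p$ norm exactly one. Therefore $I_\lambda[u_{j,\pm}]\leq M_\lambda$. We expand $(1+t)^{1/p}=1+\frac1p\,t-\frac{p-1}{2p^2}\,t^2+\cdots$ and note that odd powers of $\epsilon$ cancel in the sum over the two signs. Uniformly in $\omega,\eta\in\Sph^N$, this gives
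\begin{align*}
\sum_{j,\pm}(1\pm\epsilon\,\omega_j)^{1/p}(1\pm\epsilon\,\eta_j)^{1/p}
&=2(N+1)+\frac{2\epsilon^2}{p^2}\big(\omega\cdot\eta-(p-1)\big)+O(\epsilon^4)\\
&=2(N+1)+\frac{\epsilon^2}{p^2}\big(4-2p-|\omega-\eta|^2\big)+O(\epsilon^4)\,.
\end{align*}
We multiply by the non-negative function $u(\omega)u(\eta)|\omega-\eta|^{-\lambda}$, whose integral is at most $M_\lambda$, and integrate. The result is
$$
2(N+1)M_\lambda\geq2(N+1)I_\lambda[u]+\frac{\epsilon^2}{p^2}\Big((4-2p)I_\lambda[u]-I_{\lambda-2}[u]\Big)-C'\epsilon^4M_\lambda
$$
with $C'$ depending only on $N$ and $p$. As $M_\lambda<\infty$ and $p<2$, this is \eqref{eq:key}. \qed

\appendix

\section{Passing between $\R^N$ and the sphere}\label{sec:equiv}

We use the stereographic projection, as in \cite{Lie}. It is given by, and satisfies,
$$
\mathcal S(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2}\,,\qquad
|\mathcal S(x)-\mathcal S(y)|^2=\frac{4\,|x-y|^2}{(1+|x|^2)(1+|y|^2)}\,.
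$$
Under $\omega=\mathcal S(x)$ the measure $d\omega$ becomes $Z^{-1}(1+|x|^2)^{-N}dx$, with the normalizing constant $Z=\pi^{N/2}\Gamma(N/2)/\Gamma(N)$. Let functions on $\R^N$ and on $\Sph^N$ correspond through $f=H\cdot(u\circ\mathcal S)$ and $g=H\cdot(v\circ\mathcal S)$. Substitution gives
\begin{equation}\label{eq:transfer}
\|f\|_p^p=Z\,\|u\|_p^p\,,\qquad
\iint\frac{\overline{f(x)}\,g(y)}{|x-y|^\lambda}\,dx\,dy=2^\lambda Z^2\,I_\lambda[u,v]\,.
\end{equation}
Since $2^\lambda Z^{2-2/p}c_\lambda=2^\lambda Z^{\lambda/N}c_\lambda$ is the constant in \eqref{eq:hls}, inequalities \eqref{eq:hls} and \eqref{eq:mainsph} are equivalent.

For $a\in\R^N$ and $b>0$, multiplying out shows that
\begin{equation}\label{eq:ell}
\ell_{a,b}(x):=\frac{b^2+|x-a|^2}{b\,(1+|x|^2)}=\frac R2\,\big(1-\xi\cdot\mathcal S(x)\big)\,,
\end{equation}
where
\begin{equation}\label{eq:xi}
R=\frac{1+|a|^2+b^2}{b}\,,\qquad
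\xi=\frac{(2a,\,1-|a|^2-b^2)}{1+|a|^2+b^2}\,,\qquad
1-|\xi|^2=\frac4{R^2}\,.
\end{equation}
The map $(a,b)\mapsto\xi$ is a bijection onto the open unit ball of $\R^{N+1}$, with inverse $(a,b)=(\xi_1,\ldots,\xi_N,\sqrt{1-|\xi|^2})/(1+\xi_{N+1})$. Because $H((x-a)/b)=H(x)\,(\ell_{a,b}(x)/b)^{-N/p}$, the optimizers listed in the two theorems correspond to each other.

The map $f\mapsto b^{N/p}f(a+b\,\cdot\,)$, applied to both $f$ and $g$, preserves the two left sides in \eqref{eq:transfer}. We denote the corresponding map on $L^p(\Sph^N)$ by $T_\xi$. By what we have just seen, $T_\xi u$ is constant exactly when $u$ is a multiple of $(1-\xi\cdot\omega)^{-N/p}$.

\section{Centering}\label{sec:com}

The following normalization is Hersch's \cite{Her}. We obtain it by minimizing the logarithmic potential of Douady and Earle \cite{DE}, a function of $N+1$ real variables; see also \cite{La}.

\begin{lemma}
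For every $u\in L^p(\Sph^N)$ there is a $\xi$ with $|\xi|<1$ such that $T_\xi u$ is centered.
\end{lemma}

\begin{proof}
Let $f$ correspond to $u$. We may assume that $\|f\|_p=1$. On $\R^N\times(0,\infty)$ consider
$$
L(a,b):=\int_{\R^N}|f(x)|^p\,\log\ell_{a,b}(x)\,dx\,.
$$
By \eqref{eq:xi} we have $1-|\xi|\geq2/R^2$, so \eqref{eq:ell} yields $|\log\ell_{a,b}|\leq\log R$, and $L$ is finite. Moreover, $b\,(-\nabla_a,\partial_b)\log\ell_{a,b}(x)=\mathcal S((x-a)/b)$ is bounded. Hence $L$ is continuously differentiable and
$$
b\,(-\nabla_a,\partial_b)L=\int_{\R^N}\mathcal S\Big(\frac{x-a}b\Big)\,|f(x)|^p\,dx=Z\int_{\Sph^N}\omega\,|T_\xi u(\omega)|^p\,d\omega\,.
$$
It thus suffices to show that $L$ has a minimum. The sets $\{R\leq\text{const}\}$ are compact in $\R^N\times(0,\infty)$, so we need only check that $L\to\infty$ as $R\to\infty$.

Any sequence with $R\to\infty$ has a subsequence along which $\xi$ converges to a unit vector $\xi_*$. By \eqref{eq:ell}, $\log\ell_{a,b}(x)/\log R\to1$ whenever $\mathcal S(x)\neq\xi_*$, which excludes at most one $x$. This ratio is bounded by one in absolute value, so $L/\log R\to1$ by dominated convergence.
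\end{proof}

\end{document}
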